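\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\symm}{\mathfrak S}
\newcommand{\ZZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Sym}{\mathrm{Sym}}
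\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cyc}{\mathrm{Cyc}}

\title[Equivariant log-concavity for permutation matrices]{Half of the equivariant log-concavity conjecture for permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbit harmonics ring $R(\symm_n)$ of the $n\times n$ permutation matrices has a Hilbert series that counts permutations by the length of a longest increasing subsequence. Rhoades conjectured that this ring is $\symm_n\times\symm_n$-equivariantly log-concave. We prove the conjecture, in its strong form, in every degree $d\le(n-7)/2$. We also prove Zhu's version of the conjecture, for placements of $r$ rooks on an $n\times m$ board, in all degrees when $2r\le\min\{n,m\}$. The proofs express a difference of Kronecker products as the Euler characteristic of a homogeneous vector bundle with no higher cohomology. The higher degrees of $R(\symm_n)$ remain open.
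\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ZZZ$ be a finite subset of an affine space. The top-degree parts of the polynomials vanishing on $\ZZZ$ generate a homogeneous ideal, and the quotient by this ideal is the \emph{orbit harmonics ring} $R(\ZZZ)$. If a finite group $G$ of linear maps preserves $\ZZZ$, then $R(\ZZZ)$ is a graded $G$-module that becomes $\CC[\ZZZ]$ when the grading is forgotten.

Our loci consist of matrices, and the group permutes rows and columns. For the locus $\symm_n$ of permutation matrices, Rhoades \cite{Rh} proved that
\begin{equation}\label{eq:rhoades}
R(\symm_n)_d\cong\bigoplus_{\lambda\vdash n,\ \lambda_1=n-d}V^\lambda\otimes V^\lambda
\end{equation}
as $\symm_n\times\symm_n$-modules, where $V^\lambda$ is a Specht module. Thus $\dim R(\symm_n)_d$ counts the permutations whose longest increasing subsequence has length $n-d$. Zhu \cite{Zhu} found the graded character of $R(\ZZZ_{n,m,r})$, where $\ZZZ_{n,m,r}$ is the set of $n\times m$ zero-one matrices with exactly $r$ ones, no two in the same row or column. Note that $\ZZZ_{n,n,n}=\symm_n$.

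Chen \cite{Chen} conjectured that the numbers $\dim R(\symm_n)_d$ are log-concave. A Poissonized version was proved by Baslingker, Krishnapur and Madiman \cite{BKM}, and the case of large $n$ by Xia \cite{Xia}. Y.~Li \cite{YLi} recently settled the conjecture by coupling Markov chains. These arguments concern dimensions only, whereas the inequality is expected to hold for the representations themselves, in the following sense \cite{GPY,MMPR}.

\begin{definition}
Let $1\le a\le b$. A graded $G$-module $V$ is \emph{log-concave at $(a,b)$} if there is a $G$-module embedding
\[V_{a-1}\otimes V_{b+1}\hookrightarrow V_a\otimes V_b.\]
It is \emph{$G$-log-concave} if this holds whenever $a=b$, and \emph{strongly $G$-log-concave} if it holds whenever $a\le b$.
\end{definition}

\begin{conjecture}[Rhoades \cite{Rh} for $r=n=m$; Zhu {\cite[Conjecture 5.1]{Zhu}}]\label{conj}
The ring $R(\ZZZ_{n,m,r})$ is $\symm_n\times\symm_m$-log-concave.
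\end{conjecture}

Restricting Rhoades's case to one factor $\symm_n$ gives an earlier conjecture of Novak and Rhoades \cite{NR}. The previous evidence known to us is computational: $n\le15$ for the Novak--Rhoades conjecture, and $n\le8$, $m\le10$ for Conjecture~\ref{conj}. We prove two results.
\begin{itemize}
\item \textbf{Permutation matrices (Theorem~\ref{thm:main}).} The ring $R(\symm_n)$ is log-concave at $(a,b)$ whenever $b\le(n-7)/2$. In particular, the Kronecker coefficients satisfy
\begin{equation}\label{eq:kron}
\sum_{\substack{\lambda,\mu\vdash n\\ \lambda_1=k-1,\ \mu_1=k+1}}g(\lambda,\mu,\alpha)\,g(\lambda,\mu,\beta)\ \le\ \sum_{\substack{\lambda,\mu\vdash n\\ \lambda_1=\mu_1=k}}g(\lambda,\mu,\alpha)\,g(\lambda,\mu,\beta)
\end{equation}
for all $\alpha,\beta\vdash n$ and all $k\ge(n+7)/2$.
\item \textbf{Rook placements (Theorem~\ref{thm:rook}).} The ring $R(\ZZZ_{n,m,r})$ is log-concave at $(a,b)$ whenever $b<\min\{n,m\}-r$. If $2r\le\min\{n,m\}$, it is strongly $\symm_n\times\symm_m$-log-concave.
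\end{itemize}
We do not prove Conjecture~\ref{conj} in full. The values of $k$ left open in \eqref{eq:kron} include the typical length $k\approx2\sqrt n$.

The proofs start from a familiar observation. Two matchings of a graph form alternating paths and cycles, and the odd paths can be recolored. Krattenthaler \cite{Kr} used this to prove that matching numbers are log-concave, and S.~Li \cite{SLi} obtained an equivariant version. Recoloring does not respect the row and column sum relations of $R(\symm_n)$. It does survive as a $\GL_2$-symmetry of Littlewood's generating function for reduced Kronecker coefficients \cite{Lit}, and this settles the stable range $n\ge2(a+b)$.

Outside the stable range, Kronecker coefficients are alternating sums of reduced ones \cite{BOR}, and the signs must be cancelled. We read the alternating sum as an Euler characteristic by Bott's theorem, a point of view used by Sam and Snowden \cite{SS}. Our main contribution is the construction of $\GL_2$-equivariant bundles that have the required Euler characteristic and no higher cohomology. These bundles are not attached to the tensor products in a natural way, so the embeddings we obtain are not explicit.

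Section~\ref{sec:background} recalls symmetric functions and homogeneous bundles. Section~\ref{sec:tensor} computes the generating functions of the tensor products. Section~\ref{sec:vanishing} contains three technical lemmas, whose proofs can be postponed on a first reading. Section~\ref{sec:signs} proves both theorems, and Section~\ref{sec:conclusion} lists open problems.

\section{Background}\label{sec:background}

Throughout, $n,m$ are fixed, and so are integers $1\le a\le b$ with $2b\le\min\{n,m\}$.

\subsection{Symmetric functions}
We use plethystic notation, with
\[\Exp[F]=\sum_{j\ge0}h_j[F]=\exp\Big(\sum_{k\ge1}p_k[F]/k\Big).\]
The Frobenius image of the $\symm_n\times\symm_m$-module $V^\lambda\otimes V^\mu$ is $s_\lambda[X]s_\mu[Y]$. Tensor products of modules correspond to the Kronecker product $*$, taken in each alphabet. For an integer $u$ and a partition $\gamma$, let $s_{(u,\gamma)}$ be the Jacobi--Trudi determinant of the sequence $(u,\gamma_1,\gamma_2,\dots)$. We need two standard identities \cite[I.5 and I.7]{Mac}:
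\begin{equation}\label{eq:standard}
\sum_{u\in\mathbb Z}s_{(u,\gamma)}[X]=\Exp[X]\,s_\gamma[X-1],\qquad \Exp[XA]*\Exp[XB]=\Exp[XAB].
\end{equation}

Put $\bX=X-1$ and $\bY=Y-1$. Let $\Gamma(F)$ be the part of $\Exp[X+Y]\cdot F$ of degree $n$ in $X$ and degree $m$ in $Y$. By \eqref{eq:standard},
\begin{equation}\label{eq:Gamma}
\Gamma\big(s_\gamma[\bX]s_\delta[\bY]\big)=s_{(n-|\gamma|,\gamma)}[X]\,s_{(m-|\delta|,\delta)}[Y].
\end{equation}
For $d\ge0$ define
\[F_d=\sum_{\nu\vdash d}s_{(n-d,\nu)}[X]\,s_{(m-d,\nu)}[Y],\qquad SF_d=\sum_{\nu\vdash d}(s_\nu h_{n-d})[X]\,(s_\nu h_{m-d})[Y],\]
and $G_d=SF_d-SF_{d-1}$, where $SF_{-1}=0$. By \eqref{eq:rhoades}, if $n=m\ge2d$ then $F_d$ is the Frobenius image of $R(\symm_n)_d$. For rook placements we use the following formula.

\begin{theorem}[{\cite[Theorem 3.26]{Zhu}}]\label{thm:zhu}
We have $R(\ZZZ_{n,m,r})_d=0$ for $d>r$. For $d\le r$, the Frobenius image of $R(\ZZZ_{n,m,r})_d$ is the sum of the terms $s_\lambda[X]s_\mu[Y]$ of $G_d$ with $\lambda_1,\mu_1\le n+m-d-r$.
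\end{theorem}

In particular, this Frobenius image is all of $G_d$ if $d\le r$ and $d+r\le\min\{n,m\}$.

\subsection{Homogeneous bundles}
Fix $N>n+m$ and let $\PP=\PP^{N-1}\times\PP^{N-1}$. A \emph{homogeneous bundle} is a $\GL_N\times\GL_N$-equivariant vector bundle on $\PP$. It is the same thing as a representation of the stabilizer of a point, so kernels, cokernels and $\Tor$ groups can be formed in one fiber. We reuse the symbols $X$ and $\bX$ for the bundles in the Euler sequence of the first factor,
\[0\longrightarrow\bX\longrightarrow X=\CC^N\otimes\OO(-1)\longrightarrow\OO\longrightarrow0,\]
and similarly $Y$ and $\bY$ on the second factor.

All our homogeneous bundles have composition factors of the form $S_\gamma\bX\otimes S_\delta\bY$, where $S_\gamma$ is a Schur functor. The \emph{semisimplification} of a bundle is the direct sum of these factors. It is determined by the action of a Levi subgroup of the stabilizer on the fiber. The \emph{class} $[\cF]$ is the sum of $s_\gamma[\bX]s_\delta[\bY]$ over the composition factors of $\cF$. Thus the bundle $X$ has class $X$.

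Our bundles also carry a polynomial action of $\GL_2$ along the fibers. We record it in the class by its character in $q_1,q_2$. The standard representation $U=\CC^2$ has character $\sigma=q_1+q_2$, and we write $q$ both for $q_1q_2$ and for the determinant representation. The \emph{degree} always means the degree of this action. We allow infinite direct sums of finite rank in each degree. In degree $D$, only factors with $|\gamma|,|\delta|\le D$ will occur.

\begin{theorem}[Bott; see {\cite[Section 4.1]{We}}]\label{thm:bott}
Let $\gamma$ have fewer than $N$ rows and let $u\ge0$. The bundle $S_\gamma\bX\otimes\OO(u+|\gamma|)$ on $\PP^{N-1}$ has equivariant Euler characteristic $s_{(u,\gamma)}$. If it has nonzero $H^i$ for some $i\ge1$, then $\gamma_i\ge u+i+1$.
\end{theorem}

Define an exact functor, which only sees degree $a+b$, by
\[\Phi(\cF)=\Hom_{\GL_2}(S_{(b,a)}U,\cF)\otimes\OO(n,m).\]
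Call $\cF$ \emph{acyclic} if $H^i(\PP,\Phi(\cF))=0$ for all $i>0$.

\begin{lemma}\label{lem:criterion}
Suppose that $Z$ is a sum of classes of acyclic bundles, and write $\Gamma(Z)=\sum Z_{i,j}q_1^iq_2^j$. Then $Z_{a,b}-Z_{a-1,b+1}$ is Schur-positive.
\end{lemma}
\begin{proof}
We may assume $Z=[\cF]$. The difference is the coefficient of $s_{(b,a)}(q_1,q_2)$ in $\Gamma(Z)$. By \eqref{eq:Gamma} and Theorem~\ref{thm:bott}, it is the Euler characteristic of $\Phi(\cF)$. This is the character of the $\GL_N\times\GL_N$-module $H^0(\PP,\Phi(\cF))$.
\end{proof}

\section{Tensor products}\label{sec:tensor}

Set
\[w=qXY,\qquad \Cyc=\prod_{k\ge1}\frac1{1-p_k[w]},\qquad M=\sigma\bX\bY+q\bX^2Y+qX\bY^2.\]

\begin{lemma}\label{lem:gf}
We have
\begin{align}
\sum_{i,j\ge0}q_1^iq_2^j\,F_i*F_j&=\Gamma\Big(\Cyc\cdot\Exp\Big[\frac M{1-w}\Big]\Big),\label{eq:gfF}\\
\sum_{i,j\ge0}q_1^iq_2^j\,G_i*G_j&=\Gamma\Big(\Cyc\cdot\Exp\Big[\frac{\sigma XY+qX^2Y+qXY^2}{1-w}-\sigma\Big]\Big).\label{eq:gfG}
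\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:standard} and the Cauchy identity,
\[\sum_{\nu,u}s_\nu[A]\,s_{(u,\nu)}[X]=\Exp[X(1+A)-A].\]
The Kronecker product of this series with the same series in an alphabet $B$ is
\[\Exp[X(1+A)(1+B)-A-B]=\Exp[X]\,\Exp[ABX+(A+B)\bX].\]
This is Littlewood's formula. Hence the left side of \eqref{eq:gfF} is $\Gamma$ of
\begin{equation}\label{eq:pairing}
\big\langle\Exp[ABX+(A+B)\bX],\ \Exp[qABY+(q_1A+q_2B)\bY]\big\rangle,
\end{equation}
where the Hall scalar product is taken in both $A$ and $B$.

Consider the scalar product for which the monomials $s^it^j$ are orthogonal with square norm $i!\,j!$. Then
\[\big\langle e^{xst+\xi(s+t)},\,e^{yst+\eta_1s+\eta_2t}\big\rangle=\frac1{1-xy}\exp\Big(\frac{\xi(\eta_1+\eta_2)+\xi^2y+x\eta_1\eta_2}{1-xy}\Big).\]
Indeed, the scalar product counts the ways of matching each factor $s$ or $t$ on the left with an equal factor on the right. The components of such a matching are cycles and paths. The cycles together contribute $(1-xy)^{-1}$. Each path has weight $\xi\eta_1$, $\xi\eta_2$, $\xi^2y$ or $x\eta_1\eta_2$, times a power of $xy$.

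The pairing \eqref{eq:pairing} is the product over $k\ge1$ of such scalar products, with
\[s=\frac{p_k[A]}{\sqrt k},\quad t=\frac{p_k[B]}{\sqrt k},\quad x=p_k[X],\quad y=p_k[qY],\quad\xi=\frac{p_k[\bX]}{\sqrt k},\quad\eta_c=\frac{p_k[q_c\bY]}{\sqrt k}.\]
This proves \eqref{eq:gfF}.

Since $\sum_u s_\nu h_u[X]=\Exp[X]s_\nu[X]$, the same computation with $\bX,\bY$ replaced by $X,Y$ gives the series of $SF_i*SF_j$. Passing from $SF$ to $G$ multiplies it by $(1-q_1)(1-q_2)=\Exp[-\sigma]$.
\end{proof}

The argument of $\Gamma$ in \eqref{eq:gfF} is the class of a bundle. If $\min\{n,m\}\ge2(a+b)$, then \eqref{eq:Gamma} introduces no signs in degree $a+b$, and log-concavity follows. To double this range we will rearrange the class, using the next lemma.

\begin{lemma}\label{lem:cyc}
There are Schur-positive series $D$ and $D'$ such that
\[\Cyc=\Exp[w]\,D'[w],\qquad \frac{\Cyc}{1-w}=\Exp[2w+w^2]\,D[w].\]
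\end{lemma}
\begin{proof}
Let $c_j$ and $l_j$ be the Schur-positive characters of the cyclic words of length $j$ and of the degree $j$ part of the free Lie algebra. Substituting $c_j=\frac1j\sum_{k\mid j}\varphi(k)p_k^{j/k}$ and taking logarithms gives $\Exp[\sum_jc_j]=\prod_k(1-p_k)^{-1}$. The Poincar\'e--Birkhoff--Witt theorem gives $\Exp[\sum_jl_j]=(1-p_1)^{-1}$. Finally, $c_1=l_1=p_1$ and $c_2+l_2=h_2+e_2=p_1^2$.
\end{proof}

\section{Vanishing results}\label{sec:vanishing}

Our bundles will have resolutions whose terms do have higher cohomology. We bound the degree of this cohomology by the position of the term in the resolution.

\begin{definition}\label{def:type}
A vector bundle on $\PP$ has \emph{type $(c,e)$} if it can be obtained, by taking extensions and direct summands, from bundles
\[S_\gamma\bX\otimes\bX^{\otimes f}\otimes S_\delta\bY\otimes\bY^{\otimes f'}\otimes\OO(-t,-t')\]
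with $t,t',f,f'\ge0$ and
\[t+|\gamma|+\gamma_1+f\le c,\qquad t'+|\delta|+\delta_1+f'\le c,\qquad f+f'\le e.\]
\end{definition}

A bundle can have several types. For example, $\bX\otimes\bY$ has types $(2,0)$ and $(1,2)$. Types add under tensor products, because the length of the first row is subadditive in the Littlewood--Richardson rule.

\begin{lemma}\label{lem:type}
Let $\kappa\ge0$. If $\cF$ has type $(c,e)$ and $\min\{n,m\}\ge c+\kappa$, then $H^i(\PP,\cF(n,m))=0$ for $i>e/(\kappa+2)$.
\end{lemma}
\begin{proof}
It suffices to treat the bundles displayed in Definition~\ref{def:type}. On the first factor, such a bundle twisted by $\OO(n)$ is a sum of bundles $S_\varepsilon\bX\otimes\OO(u+|\varepsilon|)$. Here $\varepsilon$ is obtained by adding $f$ boxes to $\gamma$, and
\[u=n-t-|\gamma|-f\ge\gamma_1+\kappa.\]
If $H^i\neq0$ with $i\ge1$, then Theorem~\ref{thm:bott} gives $\varepsilon_i\ge\gamma_1+\kappa+2$. Each of the first $i$ rows has therefore gained at least $\kappa+2$ boxes, so $i\le f/(\kappa+2)$. The same bound with $f'$ holds on the second factor, and the K\"unneth formula completes the proof.
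\end{proof}

\begin{lemma}\label{lem:bar}
Let $\cB$ be a homogeneous bundle of graded algebras whose degree zero part is $\OO$. Let $\cN$ be a homogeneous bundle of graded $\cB$-modules, let $\cL$ be any homogeneous bundle, and let $k\ge0$. Suppose that
\[H^i\big(\PP,\Phi(\cB\otimes\Tor_p^{\cB}(\OO,\cN)\otimes\cL)\big)=0\qquad\text{whenever }i>p+k.\]
Then $H^i(\PP,\Phi(\cN\otimes\cL))=0$ whenever $i>k$.
\end{lemma}
\begin{proof}
Let $\cB_+$ be the part of positive degree. The bar complex, with $p$-th term $\cB\otimes\cB_+^{\otimes p}\otimes\cN$, is an equivariant resolution of $\cN$. Filter it by the degree of $\cB_+^{\otimes p}\otimes\cN$. The associated graded complex has $p$-th homology $\cB\otimes\Tor_p^{\cB}(\OO,\cN)$.

After tensoring with $\cL$ and applying $\Phi$, the complex and the filtration are finite. By the hypothesis, each graded piece has no hypercohomology in degrees above $k$. The same then holds for the whole complex, whose hypercohomology is the cohomology of $\Phi(\cN\otimes\cL)$.
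\end{proof}

For a vector space $P$, the inclusion $q\otimes\Lambda^2P\subseteq\Sym^2(U\otimes P)$ makes $\Sym(U\otimes P)$ a module over $\Sym(q\otimes\Lambda^2P)$. Its $\Tor$ groups are known exactly \cite{SSW}, but a crude bound is enough for us.

\begin{lemma}\label{lem:plucker}
The part of $\Tor_p^{\Sym(q\otimes\Lambda^2P)}(\CC,\Sym(U\otimes P))$ on which $\SL_2$ acts by copies of $\Sym^jU$ is, as a $\GL_2\times\GL(P)$-module, a sum of direct summands of $(U\otimes P)^{\otimes\ell}$ with $\ell\le j+4p$.
\end{lemma}
\begin{proof}
The $\Tor$ group is a polynomial representation, and each constituent has the same degree in $U$ and in $P$. So it suffices to bound the degree in $P$.

The $\SL_2$-highest weight vectors in $\Sym(U\otimes P)$ form the Pl\"ucker ring of the Grassmannian of $2$-planes in $P\oplus\CC$. Its generators $x_i$ and $y_{ii'}$ are bases of $P$ and $\Lambda^2P$. The multiplicity space of $\Sym^jU$ is the part of degree $j$ in the $x_i$.

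The Pl\"ucker ideal has an initial ideal generated by the monomials $y_{i_1i_4}y_{i_2i_3}$ with $i_1<i_2<i_3<i_4$ and $x_{i_1}y_{i_2i_3}$ with $i_1<i_2<i_3$ \cite[Chapter 14]{MS}. So the multiplicity space degenerates, as a $\CC[y]$-module, to a direct sum indexed by the monomials of degree $j$ in the $x_i$. Each summand is a quotient of $\CC[y]$ by monomials of degree at most $2$. By the Taylor resolution \cite[Chapter 6]{MS}, its $\Tor_p$ has degree at most $2p$ in the $y_{ii'}$. Graded Betti numbers can only increase under degeneration, so the degree in $P$ is at most $j+4p$.
\end{proof}

Since the lemma is $\GL(P)$-equivariant, it also applies when $P$ is a homogeneous bundle on which $\SL_2$ acts trivially.

\section{Sign cancellation}\label{sec:signs}

\subsection{Letters}
Regard $w$ as the bundle $q\otimes X\otimes Y$. Put $P_j=\bX\otimes\bY\otimes w^{\otimes j}$ and
\[M_j=(U\otimes P_j)\ \oplus\ (q\otimes\bX^{\otimes2}\otimes Y\otimes w^{\otimes j})\ \oplus\ (q\otimes X\otimes\bY^{\otimes2}\otimes w^{\otimes j}).\]
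We also write $M_j$ for the class $Mw^j$ of this bundle. We call the three summands \emph{letters}. The first is \emph{odd}, of degree $2j+1$. The other two are \emph{even}, of degree $2j+2$, and $\SL_2$ acts trivially on them. A letter is \emph{short} if $j\le1$ and \emph{long} if $j\ge2$.

\begin{lemma}\label{lem:letters}
In each statement, let $\ell$ be the degree of the bundle in question.
\begin{enumerate}
\item The bundle $w$ and the long even letters have type $(\ell,0)$.
\item The long odd letters have type $(\ell-1,0)$.
\item The short odd letters have both type $(\ell+1,0)$ and type $(\ell,2)$.
\item The semisimplification of a short letter has type $(\ell,2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $w$ has degree $2$ and type $(1,0)$. The odd letter in $M_j$ has types $(2+j,0)$ and $(1+j,2)$, and the even letters have type $(4+j,0)$. This gives (1)--(3). The semisimplifications of the odd and even letters in $M_0$ have types $(1,2)$ and $(2,2)$, respectively. The semisimplification of $w$ has type $(2,0)$, and (4) follows.
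\end{proof}

Thus only the short letters cause difficulty. Call a series \emph{admissible} if it is a sum of classes of direct summands of tensor products of copies of $w$ and of long letters. The empty tensor product is allowed. Admissible series are closed under sums and products.

\subsection{An algebra containing the short letters}
We glue the $\SL_2$-invariant pairs of short odd letters to the short even letters, so as to obtain bundles of better type. On the first factor of $\PP$, set
\[\mathsf S_X=\Sym^2X\supseteq\Sym^2\bX,\qquad \mathsf A_X=\Lambda^2X\oplus\OO\supseteq\Lambda^2\bX.\]
Both quotients have class $X$. Define $\mathsf S_Y$ and $\mathsf A_Y$ in the same way. Let $\cE=\cE_0\oplus\cE_1\oplus\cE_2$, where
\begin{align*}
\cE_0&=q\otimes\big((\mathsf S_X\otimes\mathsf A_Y)\oplus(\mathsf A_X\otimes\mathsf S_Y)\big),\\
\cE_1&=q\otimes w\otimes(\mathsf S_X\oplus\Lambda^2\bX)\otimes(\mathsf S_Y\oplus\Lambda^2\bY),\\
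\cE_2&=q\otimes\Lambda^2P_1.
\end{align*}
These bundles have degrees $2,4,6$ and types $(2,0),(4,0),(6,0)$. Hence
\begin{equation}\label{eq:typeE}
\text{the degree $\ell$ part of $\Sym\,\cE$ has type $(\ell,0)$.}
\end{equation}

Put $P=P_0\oplus P_1$. We have
\[\Lambda^2P_0=(\Sym^2\bX\otimes\Lambda^2\bY)\oplus(\Lambda^2\bX\otimes\Sym^2\bY),\qquad P_0\otimes P_1=w\otimes\bX^{\otimes2}\otimes\bY^{\otimes2}.\]
So $q\otimes\Lambda^2P$ is a subbundle of $\cE$.

Passing to the quotients of class $X$ and $Y$ in both tensor factors maps $\cE_0$ onto a bundle of class $2w$, and maps $\cE_1$ onto a bundle of class $w^2$. Let $\cE'$ be the direct sum of the two kernels and $\cE_2$. Then $q\otimes\Lambda^2P\subseteq\cE'\subseteq\cE$, and
\begin{equation}\label{eq:quotients}
[\cE'/(q\otimes\Lambda^2P)]=(q\bX^2Y+qX\bY^2)(1+w),\qquad[\cE/\cE']=2w+w^2.
\end{equation}
The first of these is the class of the short even letters.

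Define bundles of algebras
\[\cA'=\Sym(U\otimes P)\otimes_{\Sym(q\otimes\Lambda^2P)}\Sym\,\cE',\qquad \cA=\cA'\otimes_{\Sym\,\cE'}\Sym\,\cE.\]
They have a second grading, the \emph{level}, in which $P_j$ and $\cE_j$ have level $j$.

In a fiber, choose complements for the two inclusions $q\otimes\Lambda^2P\subseteq\cE'\subseteq\cE$ that are stable under the Levi subgroup and $\GL_2$ and respect the level. By \eqref{eq:quotients}, this identifies $\cA'$ with the polynomial algebra on $M_0\oplus M_1$, where $M_j$ has level $j$. It also identifies $\cA$ with a polynomial algebra over $\cA'$ on a space of class $2w+w^2$. Consequently, for every $\cA'$-module $\cN$,
\begin{equation}\label{eq:extend}
[\cA\otimes_{\cA'}\cN]=\Exp[2w+w^2]\,[\cN],\qquad \Tor_p^{\cA}(\OO,\cA\otimes_{\cA'}\cN)=\Tor_p^{\cA'}(\OO,\cN).
\end{equation}

By Lemma~\ref{lem:cyc}, the factor $\Exp[2w+w^2]$ can be taken from $\Cyc/(1-w)$. This leaves an extra factor $1-w$, which we will cancel using five $\cA'$-modules.

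Let $\cA'_0$ be the level zero part of $\cA'$. It is both a subalgebra and a quotient algebra. Write $\Omega$ for modules of K\"ahler differentials over $\OO$, or over the indicated base. Define:
\begin{itemize}
\item $\cN_0=\cA'$;
\item $\cN_1$ is the part of $\cA'_0$ of positive degree;
\item $\cN_2$ is the kernel of the map $\Omega_{\cA'_0}\to\cA'_0$ given by $df\mapsto\deg(f)f$;
\item $\cN_3$ is the part of $\cA'$ of level at least $2$;
\item $\cN_4$ is the kernel of the map $\Omega_{\cA'/\cA'_0}\to\cA'$ given by $df\mapsto\operatorname{level}(f)f$.
\end{itemize}
No choice of complements enters these definitions, so they give homogeneous bundles. Write
\[J[F]=F\,\Exp[F]-\Exp[F]+1=\sum_{i\ge1}s_{(i,1)}[F].\]

\begin{lemma}\label{lem:modules}
The classes of $\cN_0,\dots,\cN_4$ are, in order,
\begin{gather*}
\Exp[M_0+M_1],\qquad \Exp[M_0]-1,\qquad J[M_0],\\
\Exp[M_0]\,(\Exp[M_1]-1-M_1),\qquad\Exp[M_0]\,J[M_1].
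\end{gather*}
For each of these modules $\cN$, every composition factor of $\Tor_p^{\cA'}(\OO,\cN)$ is a direct summand of a tensor product of at most $p+2$ semisimplified short letters.
\end{lemma}
\begin{proof}
Both claims concern only the action of the Levi subgroup and $\GL_2$, so we may use the polynomial generators above. Up to rescaling the generators by positive integers, the maps defining $\cN_2$ and $\cN_4$ are the first differentials of the Koszul complexes on $M_0$ and on $M_1$. The module $\cN_3$ is the square of the ideal generated by $M_1$. This gives the classes.

The module $\cN_0$ is free of rank one. The Koszul complexes and the linear resolution of the square of an ideal of variables show that $\Tor_p$ of $\cN_1,\dots,\cN_4$ is, in order,
\[\bigoplus_{i=0}^p\Lambda^{i+1}M_0\otimes\Lambda^{p-i}M_1,\qquad\bigoplus_{i=0}^p\Lambda^{i+2}M_0\otimes\Lambda^{p-i}M_1,\qquad S_{(2,1^p)}M_1,\qquad\Lambda^{p+2}M_1.\qedhere\]
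\end{proof}

\begin{lemma}\label{lem:cancel}
There are admissible series $L_0,\dots,L_4$ such that
\[\Cyc\cdot\Exp\Big[\frac M{1-w}\Big]=\Cyc+\sum_{i=0}^4[\cA\otimes_{\cA'}\cN_i]\,L_i.\]
\end{lemma}
\begin{proof}
Let $\Pi_j=\Exp[M_0+\dots+M_{j-1}]$, with $\Pi_0=1$. Sorting monomials by the largest index of a letter gives
\[\Exp\Big[\frac M{1-w}\Big]-1=\sum_{j\ge0}\Pi_j\,(\Exp[M_j]-1).\]
Multiply by $1-w$, and group term $j+1$ with $-w$ times term $j$. Since $\Pi_{j+1}M_{j+1}=w\,\Pi_jM_j\Exp[M_j]$, the product is
\[\Exp[M_0]-1+\sum_{j\ge0}\Big(\Pi_{j+1}\big(\Exp[M_{j+1}]-1-M_{j+1}\big)+w\,\Pi_j\,J[M_j]\Big).\]
The summand with $j=0$ is $[\cN_3]+w[\cN_2]$. The second half of the summand with $j=1$ is $w[\cN_4]$. Every remaining term of the sum is $\Pi_2=[\cN_0]$ times an admissible series. Hence
\[(1-w)\Big(\Exp\Big[\frac M{1-w}\Big]-1\Big)=[\cN_1]+w[\cN_2]+[\cN_3]+w[\cN_4]+[\cN_0]\,L\]
with $L$ admissible. Now multiply by $\Cyc/(1-w)$, and apply Lemma~\ref{lem:cyc} and \eqref{eq:extend}.
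\end{proof}

\subsection{Permutation matrices}

\begin{proposition}\label{prop:acyclic}
Suppose $\min\{n,m\}\ge2b+7$. Let $\cN$ be one of $\cN_0,\dots,\cN_4$, and let $\cL$ be a tensor product of copies of $w$ and of long letters. Then $(\cA\otimes_{\cA'}\cN)\otimes\cL$ is acyclic.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:bar} with $\cB=\cA$ and $k=0$. By \eqref{eq:extend} and Lemma~\ref{lem:modules}, it suffices to show that
\[H^i\big(\PP,\Phi(\cA\otimes\cT\otimes\cL)\big)=0\qquad\text{for }i>p,\]
where $\cT$ is a tensor product of at most $p+2$ semisimplified short letters.

Apply Lemma~\ref{lem:bar} again, now to the module $\cA$ over $\cB=\Sym\,\cE$, with $k=p$. Since $\Sym\,\cE$ is free over $\Sym(q\otimes\Lambda^2P)$, we have
\[\cT':=\Tor_{p'}^{\Sym\,\cE}(\OO,\cA)=\Tor_{p'}^{\Sym(q\otimes\Lambda^2P)}(\OO,\Sym(U\otimes P)).\]
It remains to show that
\begin{equation}\label{eq:goal}
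H^i\big(\PP,\Phi(\Sym\,\cE\otimes\cT'\otimes\cT\otimes\cL)\big)=0\qquad\text{for }i>p+p'.
\end{equation}

Let $h$ be the number of odd letters in $\cL$. The group $\SL_2$ acts trivially on $\cE$, on $w$ and on even letters, and $S_{(b,a)}U$ restricts to $\Sym^{b-a}U$. By the Clebsch--Gordan rule, a component $\Sym^jU$ of $\cT'$ contributes to \eqref{eq:goal} only if $j\le b-a+h+p+2$. By Lemma~\ref{lem:plucker}, these components are sums of direct summands of tensor products of at most
\[(b-a+h)+(p+2+4p')\]
short odd letters.

Consider one such tensor product. In Lemma~\ref{lem:letters}(3), use the type $(\ell+1,0)$ for $b-a+h$ of its letters, or for all of them if there are fewer. Use the type $(\ell,2)$ for the others, of which there are at most $p+2+4p'$. For the remaining factors of \eqref{eq:goal}, use \eqref{eq:typeE} and the other parts of Lemma~\ref{lem:letters}.

The degrees of all factors add up to $a+b$, and each of the $h$ odd letters of $\cL$ lowers the first entry of the type by one. Hence, before twisting by $\OO(n,m)$, the bundle in \eqref{eq:goal} has type $(c,e)$ with
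\begin{align*}
c&=(a+b)+(b-a+h)-h=2b,\\
e&=2(p+2)+2(p+2+4p')\le8(p+p'+1).
\end{align*}
By Lemma~\ref{lem:type} with $\kappa=7$, its cohomology vanishes for $i>\frac89(p+p'+1)$. This includes every $i>p+p'$.
\end{proof}

\begin{theorem}\label{thm:main}
If $1\le a\le b$ and $\min\{n,m\}\ge2b+7$, then $F_a*F_b-F_{a-1}*F_{b+1}$ is Schur-positive. In particular, for $n\ge2b+7$ there is an $\symm_n\times\symm_n$-module embedding
\[R(\symm_n)_{a-1}\otimes R(\symm_n)_{b+1}\hookrightarrow R(\symm_n)_a\otimes R(\symm_n)_b.\]
\end{theorem}
\begin{proof}
The series $\Cyc$ is a sum of classes of direct summands of tensor powers of $w$. These are acyclic by Lemmas~\ref{lem:letters}(1) and \ref{lem:type}. The other terms in Lemma~\ref{lem:cancel} are sums of classes of acyclic bundles, by Proposition~\ref{prop:acyclic}. The first claim now follows from \eqref{eq:gfF} and Lemma~\ref{lem:criterion}.

For the second claim, take $m=n$. Since $n\ge2(b+1)$, each $F_d$ with $d\le b+1$ is the Frobenius image of $R(\symm_n)_d$.
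\end{proof}

\subsection{Rook placements}
For the series \eqref{eq:gfG}, the factor $\Exp[w]$ of $\Cyc$ is all that is needed, and no factor $1-w$ has to be cancelled.

\begin{proposition}\label{prop:rook}
If $1\le a\le b$ and $\min\{n,m\}\ge2b+2$, then $G_a*G_b-G_{a-1}*G_{b+1}$ is Schur-positive.
\end{proposition}
\begin{proof}
Let $K$ be the kernel of $X\otimes Y\to\OO$, so that $[K]=XY-1$. It is an extension of $\bY$ by $\bX\otimes Y$. Hence $U\otimes K$ has degree $1$ and has both type $(2,0)$ and type $(1,1)$.

The bundle $\widetilde\cE=q\otimes(\Lambda^2(X\otimes Y)\oplus\OO)$ has degree $2$ and type $(2,0)$. It contains $q\otimes\Lambda^2K$, with a quotient of class $q([K]+1)=w$. Therefore
\[\widetilde\cA=\Sym(U\otimes K)\otimes_{\Sym(q\otimes\Lambda^2K)}\Sym\,\widetilde\cE\]
has class $\Exp[\sigma(XY-1)+w]$. By Lemma~\ref{lem:cyc}, the argument of $\Gamma$ in \eqref{eq:gfG} equals
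\[[\widetilde\cA]\cdot D'[w]\cdot\Exp\Big[\sum_{j\ge1}\sigma XYw^j+\sum_{j\ge0}q(X^2Y+XY^2)w^j\Big].\]

The last two factors form a sum of classes of direct summands of tensor products $\cL$ of bundles of two kinds. Those of the first kind are $U\otimes X\otimes Y\otimes w^{\otimes j}$ with $j\ge1$. Such a bundle has degree $\ell=2j+1$ and type $(j+1,0)$, hence type $(\ell-1,0)$. Those of the second kind are $w$ and the bundles of class $qX^2Yw^j$ or $qXY^2w^j$. They have type $(\ell,0)$, where $\ell$ is the degree, and $\SL_2$ acts trivially on them.

By Lemma~\ref{lem:criterion}, it suffices to show that $\widetilde\cA\otimes\cL$ is acyclic. By Lemma~\ref{lem:bar}, it suffices to show that
\[H^i\big(\PP,\Phi(\Sym\,\widetilde\cE\otimes\cT'\otimes\cL)\big)=0\quad\text{for }i>p,\qquad\text{where }\cT'=\Tor_p^{\Sym(q\otimes\Lambda^2K)}(\OO,\Sym(U\otimes K)).\]

Let $h$ be the number of factors of the first kind in $\cL$. Only components $\Sym^jU$ of $\cT'$ with $j\le b-a+h$ contribute. By Lemma~\ref{lem:plucker}, they are sums of direct summands of tensor products of at most $b-a+h+4p$ copies of $U\otimes K$. Use the type $(2,0)$ for $b-a+h$ of these copies, or for all of them if there are fewer, and the type $(1,1)$ for the rest. The resulting type is $(2b,4p)$. Lemma~\ref{lem:type} with $\kappa=2$ gives the required vanishing.
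\end{proof}

\begin{theorem}\label{thm:rook}
The ring $R(\ZZZ_{n,m,r})$ is log-concave at $(a,b)$ whenever $1\le a\le b<\min\{n,m\}-r$. If $2r\le\min\{n,m\}$, then it is strongly $\symm_n\times\symm_m$-log-concave, so Conjecture~\ref{conj} holds for it.
\end{theorem}
\begin{proof}
If $b\ge r$, then $R(\ZZZ_{n,m,r})_{b+1}=0$ and the embedding is trivial. So suppose $b+1\le r$. Under either hypothesis we then have $b+1+r\le\min\{n,m\}$, and hence $2b+2\le\min\{n,m\}$. By Theorem~\ref{thm:zhu}, the Frobenius image of $R(\ZZZ_{n,m,r})_d$ is $G_d$ for all $d\le b+1$. Now apply Proposition~\ref{prop:rook}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have not tried to optimize the constant $7$ in Theorem~\ref{thm:main}. The fraction $1/2$, however, is a real limit of the method. For $n=m$, straightening the Jacobi--Trudi determinants shows that $F_d$ is the sum of $s_\lambda[X]s_\lambda[Y]$ over all $\lambda\vdash n$ such that $\lambda_i-i+1=n-d$ for some $i$. Once $n/2+1\le d\le n$, terms with $i>1$ appear, and $F_d$ is no longer the Frobenius image of $R(\symm_n)_d$.

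Here is a concrete test case in the remaining range. Taking $n=k^2-1$ and $\alpha=(1^n)$ in \eqref{eq:kron} leaves a single term on each side, and Rhoades's conjecture predicts the following inequality.

\begin{problem}
Let $\rho$ be the rectangle with $k+1$ rows and $k-1$ columns, and let $\tau$ be the $k\times k$ square with its corner box removed. Show that $g(\rho,\rho,\beta)\le g(\tau,\tau,\beta)$ for all $\beta\vdash k^2-1$.
\end{problem}

Theorems~\ref{thm:main} and \ref{thm:rook} treat the two extreme forms of the truncation in Theorem~\ref{thm:zhu}. It is natural to ask for the cases in between.

\begin{problem}
Is there a constant $\kappa$ such that, for every $r$, the ring $R(\ZZZ_{n,m,r})$ is log-concave at $(a,b)$ whenever $2b+\kappa\le\min\{n,m\}$?
\end{problem}

\end{document}
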